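\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dg}{\operatorname{dgirth}}

\title[Directed girth and non-uniform degrees]{Directed girth and non-uniform degrees: the bound and its equality cases in one induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni, Berger, Chudnovsky, Guo and Zerbib proved that a digraph $D$ without sinks has a directed cycle of length at most $2\sum_{v\in V(D)}\frac{1}{\deg^+(v)+1}$, and that the bound is tight only for directed cycles and complete digraphs. We obtain both statements from one short induction. The sum equals the average of its values on the digraphs $D-v$, while if $D$ attains or violates the bound, none of these values is below the average. Hence they are all equal, and this identifies~$D$.
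\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For a digraph $D$, let $\dg(D)$ denote its \emph{directed girth}, the length of a shortest directed cycle. Digraphs here are finite and non-empty, with no loops or parallel edges. Two opposite edges are allowed, and form a cycle of length $2$, called a \emph{digon}. Caccetta and H\"aggkvist~\cite{CH} conjectured that if $D$ has $n$ vertices and minimum out-degree $\delta^+(D)>0$, then
\[\dg(D)\le\Big\lceil\frac{n}{\delta^+(D)}\Big\rceil.\]
The surveys~\cite{CGHI,Sullivan} describe the work on this conjecture and on its rainbow versions. Shen~\cite{Shen} proved it up to an additive error of $73$. An earlier estimate, with a multiplicative error instead, is due to Chv\'atal and Szemer\'edi~\cite{CS}.

\begin{theorem}\label{thm:CS}
If $\delta^+(D)>0$, then $\dg(D)\le\frac{2n}{\delta^+(D)+1}$.
\end{theorem}

One may hope for bounds to which each vertex contributes according to its own out-degree. Seymour proposed the bound $\lceil\psi(D)\rceil$, where $\psi(D):=\sum_{v}1/\deg^+(v)$, and Hompe found a counterexample (see~\cite[Section~2]{ABCGZ}). Theorem~\ref{thm:CS}, on the other hand, does have such a version. Put
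\[\varphi(D):=\sum_{v\in V(D)}\frac{1}{\deg^+(v)+1},\]
and recall that a \emph{sink} is a vertex that no edge leaves. Aharoni, Berger, Chudnovsky, Guo and Zerbib~\cite{ABCGZ} proved:

\begin{theorem}\label{thm:main}
Every digraph $D$ without sinks satisfies $\dg(D)\le 2\varphi(D)$.
\end{theorem}

This implies Theorem~\ref{thm:CS}, as well as $\dg(D)\le2\psi(D)$. They also determined when equality holds.

Their proof, the only one we know of, has two stages. In the first, vertices are deleted until a ``$\varphi$-critical'' digraph remains, and such digraphs are shown to be unions of cycles. In the second, the equality cases are found by putting the vertices back one at a time. For the first vertex this involves solving $q(p+1)=6$ for its out-degree $p$ and in-degree $q$, and comparing girths for the three solutions. The other vertices are handled by a further induction, with a second equation in integers.

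In Section~\ref{sec:proof} we prove the inequality and the equality statement together, with no critical digraphs, no deletion sequence to retrace and no equations to solve. Two ingredients come from~\cite{ABCGZ}, and we prove both in full. One is an averaging identity, which appears there as a double count and which we read off from a random ordering. The other is the estimate~\eqref{eq:sink} for a deletion that creates a sink. The saving comes from how they are used. Rather than finding one vertex whose deletion does not increase $\varphi$, we show that in an extremal digraph \emph{every} deletion leaves $\varphi$ unchanged, and the structure of the digraph follows at once.

\section{The bound and the extremal digraphs}\label{sec:proof}

Here is the full form of Theorem~\ref{thm:main}, as it was obtained in~\cite{ABCGZ}.

\begin{theorem}\label{thm:full}
Let $D$ be a digraph without sinks. Then $\dg(D)\le2\varphi(D)$, and the two sides are equal exactly when $D$ is a directed cycle or a complete digraph.
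\end{theorem}

Write $n=|V(D)|$, so that $n\ge2$. We call $\frac{1}{\deg^+(u)+1}$ the \emph{weight} of a vertex~$u$. Thus $\varphi$ is the total weight. It is defined also in the presence of sinks, which have weight~$1$.

\begin{claim}\label{claim:mean}
If $D$ has no sink, then $\varphi(D)=\frac1n\sum_{v\in V(D)}\varphi(D-v)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:full} from Claim~\ref{claim:mean}]
Both sides equal $n$ for a directed cycle, and both equal $2$ for a complete digraph. So it suffices to assume
\[2\varphi(D)\le\dg(D)\]
and show that $D$ is of one of these two kinds. We use induction on $n$, taking the theorem as known for digraphs with fewer vertices.

Let $v$ be any vertex. If $D-v$ has no sink, then by induction
\begin{equation}\label{eq:nosink}
2\varphi(D-v)\ge\dg(D-v)\ge\dg(D)\ge2\varphi(D).
\end{equation}
If $D-v$ has a sink $u$, then deleting $v$ raises the weight of $u$ from $\frac12$ to $1$, and lowers the weight of no remaining vertex. Hence
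\begin{equation}\label{eq:sink}
\varphi(D-v)-\varphi(D)\ge\frac12-\frac{1}{\deg^+(v)+1}\ge0.
\end{equation}
So none of the numbers $\varphi(D-v)$ is smaller than $\varphi(D)$. By Claim~\ref{claim:mean} they all equal $\varphi(D)$. Therefore, for every $v$, equality holds throughout whichever of \eqref{eq:nosink} and \eqref{eq:sink} applies.

\medskip
\textbf{Case 1.} Some vertex has out-degree $1$.

If $u$ has a single out-neighbor $v$, then equality in~\eqref{eq:sink} says that $v$ too has a single out-neighbor. Following these edges we reach a directed cycle $C$ whose vertices all have out-degree $1$ in $D$. Their total weight is $\frac12|V(C)|\ge\frac12\dg(D)\ge\varphi(D)$. No weight is left for other vertices, so $D=C$.

\medskip
\textbf{Case 2.} All out-degrees are at least $2$.

Fix a vertex $v$. Then $D-v$ has no sink, and by equality in~\eqref{eq:nosink} and induction it is a directed cycle or a complete digraph. If it is a cycle, then each of its vertices has $v$ as its second out-neighbor, so any edge leaving $v$ lies in a digon. Either way $D$ contains a digon, and thus $\varphi(D)\le\frac12\dg(D)=1$. Each of the $n$ weights is at least $\frac1n$, so all of them equal $\frac1n$, and $D$ is complete.
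\end{proof}

For the claim we use the random ordering familiar from the proof of the Caro--Wei bound on the independence number (see~\cite{AS}). That bound was extended to digraphs, with the same function $\varphi$, by Gruber~\cite{Gruber}.

\begin{proof}[Proof of Claim~\ref{claim:mean}]
Order the vertices of a digraph uniformly at random. The weight of a vertex is the probability that it precedes all its out-neighbors, so $\varphi$ is the expected number of vertices that do so. Now do this for $D$, and condition on $v$ being last. Then $v$ is not counted, since it has an out-neighbor. Any other vertex precedes $v$, so it is counted in $D$ exactly when it is counted in $D-v$, whose order is still uniform. The conditional expectation is therefore $\varphi(D-v)$, and each $v$ is last with probability~$\frac1n$.
\end{proof}

\begin{remark}
For Theorem~\ref{thm:main} alone the two cases are not needed. In a smallest counterexample the last inequality in~\eqref{eq:nosink} would be strict, so every $D-v$ has a sink. Then each of the $n$ vertices is the only out-neighbor of some vertex. This forces all out-degrees to be $1$, and gives $2\varphi(D)=n\ge\dg(D)$, a contradiction.
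\end{remark}

\end{document}
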